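# Natural conformally invariant quantization: the complete curved classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a natural conformally invariant quantization exists, in every dimension $n\ge3$, for every signature, every irreducible type of symbol and all density weights, including the critical ones. In odd dimensions the curved answer equals the flat one. In even dimensions the two differ on an explicit infinite family. The obstruction used in the proof also shows that the critical GJMS operator is the only "long" conformally invariant operator with a curved analogue, as Gover and Hirachi suspected.

## 1. Introduction

Throughout, $n\ge3$, $h=n/2$, $\mathbb N=\{0,1,\dots\}$ and $\langle r\rangle=\{0,\dots,r-1\}$. We write $E[w]$ for conformal densities of weight $w$, so $\lambda$-densities form $E[-n\lambda]$. A bundle and its space of sections share a symbol, and $\Delta=\nabla^c\nabla_c$.

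Fix real $\lambda,\mu$ and put
$$\delta=\mu-\lambda,\qquad w_1=-n\lambda,\qquad w_2=n(\mu-1).$$
Operators from $\lambda$-densities to $\mu$-densities are operators $E[w_1]\to E[-n-w_2]$. Their symbols split into components of *type* $(k,\ell)\in\mathbb N^2$, of the form $\sigma(\xi)|\xi|^{2\ell}$ with $\sigma$ trace-free:
$$\sigma\in S_k[s]:=S^k_0TM\otimes E[s],\qquad s=2\ell-n\delta .$$
A **quantization of type $(k,\ell)$** is a natural, conformally invariant bidifferential operator
$$Q(\sigma)f=\sigma^{c_1\dots c_k}\nabla_{c_1}\cdots\nabla_{c_k}\Delta^\ell f+\text{terms of lower order in }f .$$
*Natural* means that $Q$ commutes with local diffeomorphisms and that its coefficients depend smoothly on a finite jet of the metric. The operators we construct are universal polynomials in $\nabla$ and the curvature. A quantization of all symbols of degree at most $N$ exists exactly when one exists for each type with $k+2\ell\le N$.

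### Previous results

* Duval, Lecomte and Ovsienko [DLO] treated flat space for generic $\delta$. Curved quantizations were found in degree 2 in [DO], in degree 3 in [Lo], and in degree 4, for non-critical $\delta$, by Mathonet and Radoux [MR1].
* Existence in all degrees for generic $\delta$ is proved in [MR2] and [ČŠ]; see also [K, R].
* Šilhan [Š] obtained the best general curved result: existence for all $\lambda$ when $\delta$ avoids an explicit critical set. For critical $\delta$ he gave constructions at special values of $\lambda$. For $k=0$ and order at most $n$, see also [CLY].
* Michel [M] completed the classification **in the flat case**, including all critical weights.
* Graham [Gr] and Gover–Hirachi [GH] proved that $\Delta^m$ has no curved analogue when $n$ is even and $m>h$. Taking $\sigma=1$, this excludes the cases $k=0$, $w_1=w_2=\ell-h>0$ for even $n$.

To my knowledge, the curved classification at critical weights has remained open.

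### Results

For a type $(k,\ell)$ put
$$\kappa=h+k-1,\qquad a_i=\ell-h-w_i,\qquad b_i=a_i+\kappa\qquad(i=1,2).$$
Then $s=a_1+a_2$. Consider the following conditions.

* **(D)** If $s+2\kappa\in\langle k\rangle$, then $b_1,b_2\in\mathbb N$.
* **(G)** If $s\in\langle \ell\rangle$, then $a_1,a_2\in\mathbb N$.
* **(L)** If $s+\kappa\in\langle \ell\rangle$, then $a_1,b_2\in\mathbb N$ or $a_2,b_1\in\mathbb N$.
* **(E)** $n$ is even, $w_1,w_2$ are positive integers, and $\max(w_1,w_2)\le \ell-h\le w_1+w_2-k$.

The hypotheses of (D), (G) and (L) together describe Šilhan's critical set.

**Theorem 1.** *A natural conformally invariant quantization of type $(k,\ell)$ exists if and only if (D), (G) and (L) hold and (E) fails.*

On flat space the criterion is just (D), (G), (L). This is the case settled in [M], and our proof recovers it. The new content is curved existence at every flat resonance outside (E), and nonexistence throughout (E).

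In particular, the flat and curved answers agree in odd dimensions. In even dimensions they agree up to degree $n+1$ and first differ in degree $n+2$. For example, let $n=4$ and consider operators $E[1]\to E[-5]$. Then $\sigma^{c_1\dots c_k}\nabla_{c_1}\cdots\nabla_{c_k}\Delta^3$ has an invariant completion exactly when $k\ge2$, although it has one on flat space for every $k$.

**Corollary 2.** *Put $m_i=w_i+h$ and $d=n\delta=m_1+m_2$. A natural conformally invariant quantization of the symbols of all degrees exists exactly in the following cases:*

1. *$d\notin\{2,3,\dots\}\cup\{h+1,h+2,\dots\}$;*
2. *$d$ is an integer, $\{m_1,m_2\}=\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$ and $2\le d\le d_n$, where $d_n=n-1$ if $n$ is odd or $n=4$, and $d_n=h$ otherwise;*
3. *$n$ is odd and $\{m_1,m_2\}$ is $\{1,h\}$ or $\{1,h+1\}$.*

The obstruction also settles a problem about linear operators. Let $\mathfrak g$ be the complexified conformal algebra and $V$ a finite-dimensional irreducible $\mathfrak g$-module. For even $n$, flat space carries a nonzero invariant operator from the first to the last bundle of the BGG sequence of $V$. It is called the *long operator* of $V$.

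Eastwood and Slovák [ES] showed that all other flat invariant operators between irreducible bundles have curved analogues. For trivial $V$, the critical GJMS operator is a curved analogue [GJMS]. Gover and Hirachi excluded the other scalar long operators, and suspected that no further long operator has a curved analogue [GH, §1].

**Theorem 3.** *Let $n\ge4$ be even. The long operator of $V$ has a natural conformally invariant curved analogue if and only if $V$ is trivial.*

## 2. Tractor tools

We use standard tractor calculus [BEG], with the conventions of [Š]. Let $\mathsf P$ be the Schouten tensor and $\mathsf J$ its trace. On sections of weight $w$, the operator
$$D_A=(n+2w-2)(wY_A+Z_A^c\nabla_c)-X_A(\Delta+w\mathsf J)$$
is conformally invariant and lowers the weight by one. It remains invariant when coupled to any vector bundle with connection, as does the Yamabe operator $P_2$. For a flat metric,
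$$\nabla_cX=Z_c,\qquad \nabla_cZ_d=-g_{cd}Y,\qquad \nabla Y=0.$$

The second identity in the next lemma is due to Šilhan [Š].

**Lemma 4.** *On flat space let $q(\xi)=\sigma(\xi)|\xi|^{2\ell}$, with $\sigma\in S_k[s]$ constant. On densities of any weight $w$:*

* *$X^Aq(\nabla)X_A$ has full symbol $-2\ell(\ell+\kappa)\,q/|\xi|^2$;*
* *$D^Aq(\nabla)D_A$ has full symbol $-2(s-\ell)(s+\kappa-\ell)\,q|\xi|^2$.*

*Proof.* Write $(\alpha,\beta,\gamma)$ for $e^{\xi\cdot x}(Y\alpha+Z\cdot\beta+X\gamma)$. The flat formulas above give
$$q(\nabla)(\alpha,\beta,\gamma)=\big(q\alpha-\beta\cdot\partial_\xi q-\tfrac12\gamma\Delta_\xi q,\ \ q\beta+\gamma\partial_\xi q,\ \ q\gamma\big).$$
Since $\Delta_\xi q=4\ell(\ell+\kappa)q/|\xi|^2$, the first claim follows.

On tractors of weight $v$, contraction with $D^A$ sends $(\alpha,\beta,\gamma)$ to
$$-|\xi|^2\alpha+(n+2v)\big(\xi\cdot\beta+(n+v-1)\gamma\big).$$
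Put $c=n+2w-2$, $N=k+2\ell$ and $t=s-2\ell$. Then $De^{\xi\cdot x}=(cw,c\xi,-|\xi|^2)$ and $v=w-1+t$. The second symbol is therefore $q|\xi|^2$ times
$$-c(w-N)-2\ell(\ell+\kappa)+(c+2t)(w-N-t)=-2(t+\ell)(t+\ell+\kappa).\qquad\square$$

Label an irreducible conformal bundle by $\nu=(\omega;\tau)$. Here $\tau$ is the $\mathfrak{so}(n)$ highest weight of the fibre, and the Euler field acts by $-\omega$ on constant sections over flat space. Thus $S_k[s]$ has label $(s+k;k,0,\dots)$. We take translations to be positive root vectors, so $\rho=(h;h-1,h-2,\dots)$.

If $V$ has highest weight $\theta$, its tractor bundle $\mathcal V$ has an irreducible quotient $E(V)$ with label $\theta$. This is the first bundle of the BGG sequence.

We use the curved Casimir operator $\mathcal C$ of Čap and Souček [ČS, §3]. It is a natural invariant operator of order at most one, compatible with natural subbundles and quotients. On an irreducible bundle with label $\nu$ it is the scalar $|\nu+\rho|^2-|\rho|^2$. Being of first order, it remains invariant when coupled to any connection. Their construction of splitting operators gives the following.

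**Lemma 5.** *Let $\mathcal T$ and $\mathcal A$ be the standard and adjoint tractor bundles. There are natural invariant operators $\Sigma$, with top slot the identity:*

1. *$S_k[s+1]\to\mathcal T\otimes S_k[s]$, if $s\ge0$;*
2. *$S_{k+1}[s]\to\mathcal A\otimes S_k[s]$, if $n$ is even and $s+\kappa\ge h-2$;*
3. *$E(V)\to\mathcal V$, for every $V$.*

*They can be coupled to any connection. For a flat metric, a flat connection and parallel $\sigma$, the lower slots of $\Sigma\sigma$ vanish.*

*Proof.* Each target is $\mathcal V\otimes H$ with $H$ irreducible of label $\nu$. The source is the component of $E(V)\otimes H$ with label $\nu+\theta$. The composition factors in the lower slots have labels $\nu+\theta'$, where $\theta'\neq\theta$ is a weight of $V$.

In each case $(\nu+\rho,\theta')<(\nu+\rho,\theta)$. In (3) this is strict dominance of $\rho$. In (1) and (2) we have
$$\nu+\rho=(s+\kappa+1;\ \kappa,\ h-2,\dots).$$
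In (1), $\theta=(1;0,\dots)$ and the first entry of $\nu+\rho$ is strictly largest. In (2), $\theta=(1;1,0,\dots)$ and the first two entries strictly exceed all the others.

Since also $|\theta'|\le|\theta|$, the Casimir eigenvalue $c$ of the source differs from the eigenvalues $c_j$ of all lower composition factors. Lift $\sigma$ arbitrarily and apply $\prod_j(\mathcal C-c_j)/(c-c_j)$. This product kills the lower slots, so the result is independent of the lift. In the flat case, homogeneity forces the lower slots of the result to consist of derivatives of $\sigma$. $\square$

## 3. Necessity of (D), (G) and (L)

On flat $\mathbb R^n$ a quantization is $\mathfrak g$-equivariant. We give a short derivation of the resulting conditions, using momentum-space equations of the kind found in [BMS].

Integrate by parts to write $\int f_2\,Q(\sigma)f_1=\int\langle\sigma,B(f_1,f_2)\rangle$. Then $B$ is an invariant bidifferential operator with constant coefficients, homogeneous of order $k+2\ell$. Evaluate its symbol on a complex null vector $z$. By classical invariant theory we obtain a polynomial $F$ in
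$$y_i=z\cdot\xi_i,\qquad t_i=|\xi_i|^2\quad(i=1,2),\qquad t_3=|\xi_1+\xi_2|^2,$$
homogeneous of degree $k$ in $y$ and $\ell$ in $t$. (For $n=3$, parity excludes the determinant.) The principal symbol condition says $F(1,-1;1,1,0)=1$.

Invariance under special conformal fields, evaluated at the origin, gives
$$\sum_{i=1}^2\big[2\partial_{\xi_i}(\xi_i\cdot\partial_{\xi_i}-1-w_i)-\xi_i\Delta_{\xi_i}\big]F=0.\tag{1}$$

By Lemma 4, if $\ell\ge1$ then a multiple of $X^AQ(\sigma)X_A$ is an equivariant quantization of type $(k,\ell-1)$ with the same $a_1,a_2$. So it suffices to prove (D) for $\ell=0$, (G) for $\ell=s+1$, and (L) for $\ell=s+\kappa+1$.

**Condition (D).** For $\ell=0$, equation (1) reads
$$\sum_{i=1}^2(y_i\partial_{y_i}^2-w_i\partial_{y_i})F=0.\tag{2}$$
Write $F=\sum_r c_r(y_1+y_2)^ry_1^{k-r}$ with $c_0=1$. Then (2) becomes
$$(k-r)(b_1-r)c_r+(r+1)(b_1+b_2-r)c_{r+1}=0,\qquad r\in\langle k\rangle .$$
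This is solvable if $b_1+b_2\notin\langle k\rangle$. If $b_1+b_2=r_0\in\langle k\rangle$, it is solvable exactly when $\prod_{r=0}^{r_0}(b_1-r)=0$. Hence **(2) has a normalized solution if and only if (D) holds.**

**Conditions (G) and (L).** Write $\partial_j=\partial/\partial t_j$. The chain rule gives
$$\begin{aligned}
\partial_{\xi_1}&=z\,\partial_{y_1}+2\xi_1\partial_1+2(\xi_1+\xi_2)\partial_3,\\
\xi_1\cdot\partial_{\xi_1}&=y_1\partial_{y_1}+2t_1\partial_1+(t_1-t_2+t_3)\partial_3,\\
\tfrac14\Delta_{\xi_1}&=h(\partial_1+\partial_3)+t_1\partial_1^2+t_3\partial_3^2+(t_1-t_2+t_3)\partial_1\partial_3+y_1\partial_{y_1}\partial_1+(y_1+y_2)\partial_{y_1}\partial_3 .
\end{aligned}$$
Put $m_i=\ell-a_i$ for $i=1,2$, put $m_3=s+\kappa+1$, and let $\Lambda_j=t_j\partial_j^2+(1-m_j)\partial_j$. The vectors $z,\xi_1,\xi_2$ are generically independent. The coefficient of $\xi_1$ in (1) is
$$4\big[\Lambda_1-\Lambda_3-(y_1+y_2)\partial_{y_1}\partial_3\big]F,$$
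and symmetrically for $\xi_2$. So $A(t)=F(1,-1;t)$ satisfies
$$\Lambda_1A=\Lambda_2A=\Lambda_3A,\qquad A(1,1,0)=1.$$
Note that $\Lambda_jt_j^r=r(r-m_j)t_j^{r-1}$. Let $A_i$ be the coefficient of $t_1^it_2^{\ell-i}$ in $A$.

Suppose $\ell=s+1$. Then $m_1+m_2=\ell+1$, and $\Lambda_1A=\Lambda_2A$ gives
$$(i+1-m_1)\big[(i+1)A_{i+1}+(\ell-i)A_i\big]=0,\qquad i\in\langle\ell\rangle.$$
If $m_1\notin\{1,\dots,\ell\}$, then $A(t_1,t_2,0)=A_0(t_2-t_1)^\ell$, which contradicts the normalization. So $a_1\in\langle s+1\rangle$, and (G) holds.

Suppose $\ell=s+\kappa+1=m_3$. The $\Lambda_j$ commute, so $\Lambda_1^i\Lambda_2^{\ell-i}A=\Lambda_3^\ell A=0$. That is,
$$A_i\prod_{r=1}^{i}r(r-m_1)\prod_{r=1}^{\ell-i}r(r-m_2)=0 .$$
Some $A_i$ is nonzero, so $a_1$ or $a_2$ lies in $\langle\ell\rangle$. Since $a_1+b_2=a_2+b_1=\ell-1$, condition (L) holds.

## 4. Existence

Call a quantization *strong* if it is given by a universal polynomial formula with the following properties.

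* For arbitrary bundles with connection $W,W'$ and $\sigma\in S_k[s]\otimes\operatorname{Hom}(W,W')$, it defines a conformally invariant operator $Q(\sigma):W[w_1]\to W'[-n-w_2]$.
* For a flat metric, flat connections and parallel $\sigma$, it equals $\sigma(\nabla)\Delta^\ell$.

By homogeneity, terms containing curvature or derivatives of $\sigma$ have order less than $k+2\ell$. So the second property guarantees the correct principal symbol.

Write $\mathbf Q(k,\ell;a_1,a_2)$ for the statement that a strong quantization exists with $w_i=\ell-h-a_i$. Taking formal adjoints shows that existence, strong or not, is symmetric in $a_1,a_2$.

The first step is a coupled version of the trace-free construction of [R, Š], with the resonant weights included.

**Lemma 6.** *Condition (D) implies $\mathbf Q(k,0;a_1,a_2)$.*

*Proof.* For $f\in W[w]$, define trace-free symmetric tensors by their values on complex null vectors $z$:
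$$f^{(0)}=f,\qquad f^{(i+1)}=\nabla_zf^{(i)}+i(w-i+1)\mathsf P(z,z)f^{(i-1)} .$$
Consider an infinitesimal conformal change $\Upsilon$. The variation of $\mathsf P$ is $-\nabla d\Upsilon$. On these tensors of rank $i$, the variation of $\nabla_z$ is $(w-2i)d\Upsilon(z)$. By induction, the variation of $f^{(i)}$ is $i(w-i+1)\,d\Upsilon(z)f^{(i-1)}$.

Let $F=\sum F_iy_1^iy_2^{k-i}$ be a normalized solution of (2). Equation (2) says precisely that
$$B(f_1,f_2)=\sum_i F_i\,f_1^{(i)}\otimes f_2^{(k-i)},\qquad f_1\in W[w_1],\quad f_2\in W'^*[w_2],$$
has zero variation. Define $Q$ by $\int\langle f_2,Q(\sigma)f_1\rangle=\int\langle\sigma,B(f_1,f_2)\rangle$. $\square$

The next lemma uses curved translation in the sense of [ER]. Part (1) is Šilhan's step. Parts (2) and (3) translate the symbol as well, which lets us avoid the missing GJMS operators.

**Lemma 7.** *Assume $\mathbf Q(k,\ell;a_1,a_2)$. Then:*

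1. *$\mathbf Q(k,\ell+1;a_1,a_2)$ holds if $\ell\notin\{s,s+\kappa\}$;*
2. *$\mathbf Q(k,\ell+1;a_1,a_2+1)$ holds if $s\ge0$;*
3. *$\mathbf Q(k+1,\ell;a_1,a_2)$ holds if $n$ is even and $s+\kappa\ge h-2$.*

*Proof.* (1) Take $D^AQ(\sigma)D_A$ and normalize it using Lemma 4.

(2) Take $-Q((\Sigma\sigma)^A)D_A$, with $\Sigma$ from Lemma 5(1). Here $\Sigma\sigma$ is regarded as a symbol with values in $\operatorname{Hom}(\mathcal T^*\otimes W,W')$. In the flat parallel case, $\Sigma\sigma=Y\sigma$ is parallel and $Y^AD_A=-\Delta$. So the operator is $\sigma(\nabla)\Delta^{\ell+1}$.

(3) Take $Q(\Sigma\sigma)\circ\mathcal D$, with $\Sigma$ from Lemma 5(2). Here $\mathcal D:W[w_1]\to\mathcal A^*\otimes W[w_1]$ is the fundamental derivative [ČS, §2.3], an invariant first-order operator, coupled to $W$. In the flat parallel case the adjoint tractor factor of $\Sigma\sigma$ lies in the top slot $TM\subset\mathcal A$. Constant vectors in that slot are parallel tractors, and $\mathcal D$ along them is $\nabla$. So the operator is $\sigma(\nabla)\Delta^\ell$. $\square$

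Lemmas 6 and 7(1) give
$$\text{(D) and } s,\ s+\kappa\notin\langle\ell\rangle\quad\Longrightarrow\quad\mathbf Q(k,\ell;a_1,a_2).\tag{3}$$

**Composition with powers of the Laplacian.** We need invariant operators $P_{2m}=\Delta^m+\cdots:E[m-h]\to E[-m-h]$. By Lemma 4 with $k=s=0$, the operator $D^AP_{2m}D_A$ has leading term $2m(h-1-m)\Delta^{m+1}$. Starting from $P_2$, we recover the known fact that $P_{2m}$ exists, and can be coupled to any connection, if $n$ is odd or $m\le h-1$. For even $n$ we also have the uncoupled operator $P_n$ of [GJMS].

Suppose that $a_1\in\langle\ell\rangle$ and that
$$a_2\in\mathbb N,\qquad\text{or}\qquad b_2\in\mathbb N\ \text{ and }\ s\notin\mathbb N.\tag{4}$$
Then $s,s+\kappa\notin\langle a_1\rangle$ and $s+2\kappa\ge\kappa>k-1$. Put $m=\ell-a_1$, so that $w_1=m-h$. By (3), there is a strong quantization $Q'$ of type $(k,a_1)$ with symbols in $S_k[s]$ and source $E[-m-h]$. Hence
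$$Q(\sigma)=Q'(\sigma)\circ P_{2m}\tag{5}$$
is a quantization of type $(k,\ell)$ whenever $P_{2m}$ exists. It is strong if $n$ is odd or $m\le h-1$. Compositions of this kind are used in [Š, M].

**Proof of existence in Theorem 1.** Assume (D), (G), (L), and that (E) fails. In view of (3), two cases remain.

*Case A: $s\in\langle\ell\rangle$.* By (G), $a_1,a_2\in\mathbb N$. Formula (5) with $m=1$ gives $\mathbf Q(k,1;0,0)$. Repeated use of Lemma 7(2) and symmetry gives $\mathbf Q(k,s+1;a_1,a_2)$. Lemma 7(1) then reaches the required $\ell$, unless $n$ is even and $\ell\ge s+\kappa+1$.

The last inequality is equivalent to $\ell-h\le w_1+w_2-k$. When it holds and $n$ is even, $w_1\ge k+a_2$ and $w_2\ge k+a_1$ are nonnegative integers. Also $w_i\le\ell-h$, because $a_i\ge0$. Since (E) fails, one $w_i$ is zero, say $w_1$. Then (5) applies with $P_n$.

(On flat space, (5) with $\Delta^m$ covers the cases (E) as well.)

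*Case B: $s+\kappa\in\langle\ell\rangle$ and $s\notin\langle\ell\rangle$.* Then $s\notin\mathbb N$. By (L) and symmetry we may assume $a_1,b_2\in\mathbb N$. We prove by induction on $b_2$ that

> if $a_1,b_2\in\mathbb N$ and $s\notin\mathbb N$, then $\mathbf Q(k,\ell;a_1,a_2)$ holds for every $\ell$.

Suppose first that $n$ is odd or $b_2\le h-2$. For $\ell\le s+\kappa$ use (3); condition (D) is vacuous. For $\ell=s+\kappa+1$ use (5) with $m=b_2+1$, which gives a strong quantization. Lemma 7(1) gives all larger $\ell$.

Now let $n$ be even and $b_2\ge h-1$. Then $s$ is a negative integer, so
$$h-1\le b_2\le s+\kappa\le h+k-2,$$
and $k\ge1$. Replace $k$ by $k-1$, keeping $a_1,a_2$ fixed. This lowers $b_2$ and $\kappa$ by one, so $\mathbf Q(k-1,\ell;a_1,a_2)$ holds by induction. Since $s+\kappa-1\ge h-2$, Lemma 7(3) completes the proof. $\square$

## 5. The obstruction in even dimensions

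Let $n\ge4$ be even. We differentiate a hypothetical curved operator once with respect to the metric, at the flat metric. For $\Delta^m$ this derivative is the stress tensor, and its connection with nonexistence is known in physics [OS, SVZ]. Here we extract from it an identity between finite-dimensional invariant tensors.

### 5.1 A residue

Work on flat $\mathbb R^n$ with complex coefficients. Call a section or differential operator *finite* if it lies in a finite-dimensional $\mathfrak g$-submodule. Finiteness is preserved by composition, tensor products, contractions and formal adjoints. Let $\mathcal R$ be the algebra of finite operators $E[0]\to E[0]$.

**Lemma 8.**

1. *The finite sections of $E[0]$ are the constants. The only finite section of $E[-n]$ is zero.*
2. *$\mathcal R$ is generated by $1$ and the vector fields in $\mathfrak g$.*
3. *Every finite operator $A:E[0]\to E[-n]$ equals $\Delta^hu$ for a unique $u\in\mathcal R$.*

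*Proof.* By complete reducibility it suffices to consider an irreducible finite-dimensional submodule $U$. Its translation-invariant part $U^0$ is an irreducible $\mathfrak{co}(n)$-module. It generates $U$ and carries the highest weight of $U$.

(1) Here $U^0$ consists of constants. The highest weight is $(0;0)$ in the first case. In the second it is $(-n;0)$, which is not dominant.

(2) Here $U^0$ consists of constant-coefficient operators. These lie in the algebra generated by $1$ and $\mathfrak g$, which is $\mathfrak g$-stable.

(3) For some $i,j$, the space $U^0$ consists of the operators $H(\partial)\Delta^j$ with $H$ harmonic of degree $i$. The highest weight is $(i+2j-n;i,0,\dots)$, so dominance forces $j\ge h$. Thus $U^0\subset\Delta^h\mathcal R$. Since $\Delta^h:E[0]\to E[-n]$ is invariant, $U\subset\Delta^h\mathcal R$. Uniqueness holds because the Weyl algebra has no zero divisors. $\square$

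For $A=\Delta^hu$, define
$$\operatorname{res}A=u(1)\in\mathbb C .$$
We also call this number the residue of the bilinear form $(\varphi,\psi)\mapsto\int\psi A\varphi$.

**Lemma 9.**

1. *The functional $\operatorname{res}$ is $\mathfrak g$-invariant, $\operatorname{res}A^*=\operatorname{res}A$, and $\operatorname{res}(u_1^*Au_2)=u_1(1)u_2(1)\operatorname{res}A$ for $u_1,u_2\in\mathcal R$.*
2. *If $J:E[0]\to TM\otimes E[-n]$ is finite, then $\operatorname{res}(\operatorname{div}\circ J)=0$.*
3. *Let $\widehat A$ be the image of $A$ under $\partial\mapsto\xi$, $x\mapsto-\partial_\xi$. Then $\widehat A|\xi|^{-n}$ is a polynomial whose value at $0$ is $\operatorname{res}A$.*

*Proof.* (1) Let $\zeta\in\mathfrak g$ and $A=\Delta^hu$. Then $A\zeta=\Delta^hu\zeta$ and $\zeta^*A=-\Delta^h\zeta u$. Both have residue zero, because $\zeta$ kills constants. This gives invariance and, by Lemma 8(2), the product formula. Applying that formula to $A^*=u^*\Delta^h$ gives $\operatorname{res}A^*=\operatorname{res}A$.

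(2) The functional $J\mapsto\operatorname{res}(\operatorname{div}\circ J)$ is invariant, so it vanishes on nontrivial irreducible submodules. It therefore suffices to show that an invariant $J$ is zero.

Translations, rotations and dilations force $J=c\,\nabla\Delta^{h-1}$. This operator kills $|x|^{n-2}$. The conformal field $2x_1\,x\cdot\partial-|x|^2\partial_1$ sends $|x|^{n-2}$ to $(n-2)x_1|x|^{n-2}$, which $\nabla\Delta^{h-1}$ does not kill. Since $\ker J$ is $\mathfrak g$-stable, $c=0$.

(3) By Lemma 8(3) applied to $A^*$, we have $A=u^*\Delta^h$ with $u(1)=\operatorname{res}A$. Write $u=\sum c_\alpha(x)\partial^\alpha$. Then
$$\widehat A|\xi|^{-n}=\widehat{u^*}\,1=\sum_\alpha c_\alpha(0)(-\xi)^\alpha .$$
Its value at $0$ is $c_0(0)=u(1)$. $\square$

### 5.2 An identity between residues

On flat space $\mathcal V=V\otimes E[0]$, and projection embeds $V$ in the sections of $E(V)$. Fix a basis $e_\alpha$ of $V$. By Lemma 5(3), every section $f$ of $E(V)$ can be written
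$$f=\sum_\alpha(\Sigma_\alpha f)\,e_\alpha,\tag{6}$$
where the $\Sigma_\alpha:E(V)\to E[0]$ are finite differential operators.

Let $I(f_1,\dots,f_p)$ be a natural conformally invariant multilinear form on $E(V_1)\times\dots\times E(V_p)$, given by integrating a multidifferential expression. It is defined whenever one argument has compact support. At the flat metric, for $i\ne j$ and $v_1\in V_1,\dots,v_p\in V_p$, put
$$r_{ij}(v_1,\dots,v_p)=\operatorname{res}\big[(\varphi,\psi)\mapsto I(v_1,\dots,\varphi v_i,\dots,\psi v_j,\dots,v_p)\big].$$
The form in brackets depends equivariantly on $v_1\otimes\dots\otimes v_p$, so it is given by a finite operator. By Lemma 9(1), $r_{ij}=r_{ji}$, and this is a $\mathfrak g$-invariant functional on $V_1\otimes\dots\otimes V_p$. Write $\zeta_j$ for the action of $\zeta\in\mathfrak g$ on the $j$-th factor.

**Proposition 10.** *For every $i$ and every $\zeta\in\mathfrak g$,*
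$$\sum_{j\ne i}r_{ij}\circ\zeta_j=0 .$$

*Proof.* Let $\varepsilon$ be a field of symmetric trace-free endomorphisms of $\mathbb R^n$. Take the metric for which the frame $\exp(t\varepsilon)$ is orthonormal, and describe sections by their components in this frame. Differentiate $I$ at $t=0$ with these components fixed. The result $I'(\varepsilon;f_1,\dots,f_p)$ is the integral of a multidifferential expression.

The form $I'$ is $\mathfrak g$-invariant. Indeed, a local conformal map with Jacobian $c$ carries the frame $\exp(t\varepsilon)$ to $\exp(tc\varepsilon c^{-1})\,c$, and the last factor is a conformal change of frame.

Let $\eta$ be a compactly supported vector field. Split its Jacobian as $\partial\eta=K\eta+(\partial\eta)_{\mathfrak{co}}$, with $K\eta$ symmetric and trace-free. Put
$$\mathcal L_\eta f=\eta\cdot\partial f-(\partial\eta)_{\mathfrak{co}}\cdot f.$$
For a conformal field, this formula gives the action of $\mathfrak g$.

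To first order, the flow of $\eta$ carries the standard frame to $\exp(tK\eta)\exp(t(\partial\eta)_{\mathfrak{co}})$. After removing the second factor by a conformal change of frame, the components of $f$ become $f-t\mathcal L_\eta f$. Naturality and conformal invariance therefore give
$$I'(K\eta;f_1,\dots,f_p)=\sum_jI(f_1,\dots,\mathcal L_\eta f_j,\dots,f_p).\tag{7}$$

Substitute $\eta=\psi\zeta$, $f_i=\varphi v_i$, and $f_j=v_j$ for $j\ne i$, where $\varphi,\psi$ are test functions. Each term of (7) becomes a bilinear form in $(\varphi,\psi)$. We compute the residues.

*The left side.* The tensor $K(\psi\zeta)$ is the symmetric trace-free part of $\zeta\otimes d\psi$. Define $J$ by
$$I'\big((\zeta\otimes\beta)_{\mathrm{sym},0};v_1,\dots,\varphi v_i,\dots,v_p\big)=\int\langle\beta,J\varphi\rangle\quad\text{for all one-forms }\beta .$$
Then $J$ depends equivariantly on $\zeta\otimes v_1\otimes\dots\otimes v_p$, so it is finite. The left side of (7) is $-\int\psi\operatorname{div}J\varphi$. Its residue is zero by Lemma 9(2).

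*The term $j=i$.* The functional $\chi\mapsto I(v_1,\dots,\chi e_\alpha,\dots,v_p)$ is integration against a finite section of $E[-n]$. It vanishes by Lemma 8(1). By (6), the term $j=i$ is zero.

*A term $j\ne i$.* The operator
$$\psi\mapsto\mathcal L_{\psi\zeta}v_j=\psi\,\zeta v_j-(\zeta\otimes d\psi)_{\mathfrak{co}}\cdot v_j$$
is finite. By (6) it has the form $\sum_\alpha(u_\alpha\psi)e_\alpha$ with $u_\alpha\in\mathcal R$. Setting $\psi=1$ gives $\sum_\alpha u_\alpha(1)e_\alpha=\zeta v_j$. By Lemma 9(1), the residue of this term is $r_{ij}(v_1,\dots,\zeta v_j,\dots,v_p)$.

Taking residues in (7) proves the proposition. $\square$

### 5.3 Proof of Theorem 3

The last bundle of the BGG sequence of $V$ is $E(V^*)^*[-n]$. On flat space, an invariant differential operator between two given irreducible bundles is unique up to scale ([BC]; see also [ES]). Consider the flat invariant form
$$I(f_1,f_2)=\int\langle\Delta^h\Sigma f_1,\Sigma f_2\rangle,\qquad f_1\in E(V),\quad f_2\in E(V^*).$$
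By Lemma 8(1) and (6), $\Sigma v=v\otimes1$ for $v\in V$, and likewise for $V^*$. Lemma 9(1) then gives $r_{12}(v_1,v_2)=\langle v_1,v_2\rangle$. In particular $I\neq0$, so $I$ is the bilinear form of the long operator.

If a curved analogue exists, Proposition 10 gives $\langle v_1,\zeta v_2\rangle=0$ for all $v_1,v_2,\zeta$. Thus $V$ is trivial. The converse is the existence of $P_n$ [GJMS]. $\square$

### 5.4 Nonexistence under (E)

Assume (E), and suppose that a quantization $Q$ exists. Then $a_1,a_2,s\in\mathbb N$ and $k+a_1\le w_2$. The labels of $S_k[s]$, $E[w_1]$ and $E[w_2]$ are dominant integral. These bundles are therefore $E(V_0)$, $E(V_1)$ and $E(V_2)$, with $V_1$ and $V_2$ nontrivial.

Apply Proposition 10 to $I(\sigma,f_1,f_2)=\int f_2\,Q(\sigma)f_1$, with slots numbered $0,1,2$:
$$r_{01}\zeta_1+r_{02}\zeta_2=0,\qquad r_{01}\zeta_0+r_{12}\zeta_2=0,\qquad r_{02}\zeta_0+r_{12}\zeta_1=0 .$$
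By invariance, $r_{ij}(\zeta_0+\zeta_1+\zeta_2)=0$. Adding the first equation to each of the others therefore yields
$$(r_{12}+r_{02}-r_{01})\zeta_2=0,\qquad (r_{12}+r_{01}-r_{02})\zeta_1=0 .$$
Since $\mathfrak gV_1=V_1$ and $\mathfrak gV_2=V_2$, both brackets vanish. Their sum gives $r_{12}=0$.

We now show directly that $r_{12}\ne0$. The module $V_0$ contains the constant tensors, which form its translation-invariant part. For $i=1,2$, the module $V_i$ is spanned by products of $w_i$ factors chosen from $1,x^1,\dots,x^n,|x|^2$. Choose complex null vectors $z,z'$ with $z\cdot z'\neq0$, and put
$$v_0=z^{\otimes k},\qquad v_1=|x|^{2w_1},\qquad v_2=(z'\cdot x)^k|x|^{2a_1}.$$
Here $v_2\in V_2$ because $k+a_1\le w_2$.

Translation and dilation invariance give $Q(v_0)=(z\cdot\partial)^k\Delta^\ell$. By Lemma 9(3),
$$r_{12}(v_0,v_1,v_2)=(-1)^k(z'\cdot\partial_\xi)^k\Delta_\xi^{a_1}\Big[(z\cdot\xi)^k|\xi|^{2\ell}\,\Delta_\xi^{w_1}|\xi|^{-n}\Big]\Big|_{\xi=0}.$$
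We have $\Delta_\xi|\xi|^{-n-2j}=(n+2j)(2j+2)|\xi|^{-n-2j-2}$. So the expression in square brackets is a nonzero multiple of $(z\cdot\xi)^k|\xi|^{2a_1}$. Applying $\Delta_\xi^{a_1}$ gives a nonzero multiple of $(z\cdot\xi)^k$. Applying $(z'\cdot\partial_\xi)^k$ then gives a nonzero constant.

This contradiction, together with Sections 3 and 4, proves Theorem 1. $\square$

## 6. Proof of Corollary 2

We impose the conditions of Theorem 1 for all $(k,\ell)$, using $a_i=\ell-m_i$ and $s=2\ell-d$.

The hypothesis of (G) holds when $d\in\mathbb Z$ and $d/2\le\ell\le d-1$. Such an $\ell$ exists exactly when $d\in\{2,3,\dots\}$. In that case (G) holds for all types if and only if $\{m_1,m_2\}=\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$.

Put $j=d-h$. The hypothesis of (L) holds when $j\in\mathbb Z$ and $\ell+k\le j\le2\ell+k-1$. Such types exist exactly when $j\in\{1,2,\dots\}$. The type $(j-1,1)$ forces some $m_i=1$, say $m_1=1$. For every type in question we then have $a_1=\ell-1$, $a_2<0$ and $b_2=\ell+k-j$. So (L) holds exactly when $\ell+k=j$. This is automatic if $j\le2$, and it fails for the type $(j-3,2)$ if $j\ge3$.

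The hypothesis of (D) holds for some type exactly when $d-n\in\mathbb N$, and then (D) forces $w_i\in\mathbb Z$. For odd $n$ this is incompatible with (G).

For even $n$ and integer $d\ge h+1$, conditions (G) and (L) are compatible only if $n=4$ and $d=3$. Finally, (E) requires $n$ even and an integer $d\ge n+2$, which has already been excluded. Combining these statements gives the list. $\square$
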